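\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\cE}{\mathcal E_n}
\newcommand{\ccn}{\mathbf C^n}
\newcommand{\ccf}{\mathbf C^\infty}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\wvhp}{\mathsf{wvhp}}

\begin{document}

\title[Isoperimetric large deviations in 2D percolation]
{A short proof of the large deviation estimates for the isoperimetric
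constant in 2D percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The isoperimetric constant of the giant component in planar supercritical
percolation compares the length of an open circuit with the number of vertices
of the component that it encloses. Hirsch and Nam showed that its upper large
deviations are of surface order, while its lower large deviations pass from
surface order to volume order at an explicit threshold.

We give a short proof of their theorem in all regimes. It rests on three
observations. Large circuits can be destroyed at surface cost without changing
the vertex set of any cluster. Circuits of linear length are few enough for a
direct union bound at volume order. Finally, a convex hull reduces the
isoperimetry of an arbitrary circuit to that of a convex polygon.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

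An isoperimetric inequality says how much boundary is needed to enclose a given
volume. On a graph, such inequalities control the speed at which a random walk
spreads, and this has motivated their study on percolation clusters. For the
giant component of supercritical percolation in a box of side $n$, the Cheeger
constant is of order $1/n$ \cite{bm,pete}. Benjamini conjectured that it
converges after rescaling. Versions of this conjecture were proved by Biskup,
Louidor, Procaccia and Rosenthal \cite{blpr} in the plane and by Gold
\cite{gold} in higher dimensions. In both cases the limit comes from a continuum
problem solved by the Wulff construction.

The size of the deviations from such a limit was raised as
\cite[Open problem (6)]{blpr}. Hirsch and Nam \cite{hn} determined it for the
planar isoperimetric constant in which boundary is measured by the length of an
open circuit. They found that upper deviations have probability $e^{-\Theta(n)}$,
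whereas lower deviations have probability $e^{-\Theta(n)}$, $e^{-\Theta(n^2)}$ or
zero, according to their size. Their proof, the only one we know, requires a
theory of the giant component in slit boxes and annuli, coarse-grained density
estimates inside arbitrary circuits, and approximation results from \cite{blpr}
for self-intersecting curves.

In this paper we prove the same theorem without these tools. We quote only
background results on which \cite{hn} also relies, together with the bounded
differences inequality. The background results are the existence of the giant
component \cite{pp}, the lower tail of the density of the infinite cluster in a
square \cite{ds}, the point-to-point estimates for the chemical distance
\cite{gm2,gm}, and Wulff's theorem. Each is stated where it is introduced. No
lemma of \cite{hn} or \cite{blpr} is assumed.

Section~\ref{sec:res} states the theorem and explains the method.
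Sections~\ref{sec:perc} and~\ref{sec:iso} contain the probabilistic and the
geometric preliminaries. The upper tail is treated in Section~\ref{sec:up} and the
lower tail in Section~\ref{sec:low}.

\section{Main results}\label{sec:res}

Fix $p\in(1/2,1)$ and declare the edges of $\Z^2$ open independently with
probability $p$. Let $\ccf$ be the almost surely unique infinite open cluster
\cite{grim}, let $o$ be the origin, and put $\theta:=\P(o\in\ccf)$.

Write $B(n):=[-n,n]^2\cap\Z^2$. By a \emph{cluster of $B(n)$} we mean a component
of the open subgraph of $B(n)$. Fix $\kappa\in(0,\theta)$. Let $\cE$ be the event,
called $\mathcal E_n^{\mathsf{uniq}}$ in \cite{hn}, that one cluster $\ccn$ of
$B(n)$ has at least $\kappa(2n)^2$ vertices and every other has at most
$(\log n)^5$. By \cite[Theorems 4 and 5]{pp},
\begin{equation}\label{eq:pp}
 \lim_{n\to\infty}\P(\cE)=1 .
\end{equation}

A \emph{circuit} $\g$ is a simple cycle of $\Z^2$. Its length is $|\g|$, and
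$\vol(\g)$ is the set of lattice points on or inside it. On $\cE$, the
\emph{isoperimetric constant} is
\[
 \Phi_n:=\inf\Big\{\frac{|\g|}{|\ccn\cap\vol(\g)|}:\ \g\text{ an open circuit in }
 \ccn,\ |\vol(\g)|\le\tfrac12|B(n)|\Big\},
\]
with $\inf\varnothing=\infty$. Let $\mu$ be the time constant of the chemical
distance, a norm on $\R^2$ recalled in Section~\ref{sec:chem}, and let $\len_\mu$
be length in this norm. Define
\begin{equation}\label{eq:xi}
 \xi:=\inf\{\len_\mu(\lambda):\ \lambda\text{ a Jordan curve in $\R^2$ enclosing
 area }1\}.
\end{equation}

\begin{maintheorem}[Hirsch and Nam {\cite[Theorem 1]{hn}}]\label{thm:main}
We have $\xi>4$, and the following hold.
\begin{enumerate}
\item If $t<2\sqrt2$, then $\P(n\Phi_n\le t\mid\cE)=0$ for all large $n$.
\item If $2\sqrt2<t<\frac{2\sqrt2}{\theta}$, then
 $\P(n\Phi_n\le t\mid\cE)=e^{-\Theta(n^2)}$.
\item If $\frac{2\sqrt2}{\theta}<t<\frac{\xi}{\sqrt2\theta}$, then
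 $\P(n\Phi_n\le t\mid\cE)=e^{-\Theta(n)}$.
\item If $t>\frac{\xi}{\sqrt2\theta}$, then
 $\P(n\Phi_n\ge t\mid\cE)=e^{-\Theta(n)}$.
\end{enumerate}
\end{maintheorem}

Here $a_n=e^{-\Theta(n^k)}$ means that
$-\infty<\liminf n^{-k}\log a_n\le\limsup n^{-k}\log a_n<0$.

\begin{remark}
The restriction to large $n$ in part (1) is implicit in the statement of \cite{hn}
and explicit in its proof. It is needed: if all edges are open, then $\Phi_1=1$.
\end{remark}

\subsection{Related works}

\subsubsection{Density of clusters}
Durrett and Schonmann \cite{ds} proved that an excess of $\ccf$ in a square has a
cost of volume order and a deficit has a cost of surface order. We quote their
bound for the deficit. For the excess we borrow their idea, also used in
\cite[Lemma 3.4]{hn}, of replacing membership in a large cluster by a local
connection event.

\subsubsection{Chemical distance}
Garet and Marchand constructed the time constant in \cite{gm2} and bounded the
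deviations from it in \cite{gm}. The path count showing that it exceeds $1$ along
an axis is sketched in \cite[Section 3.2]{hn}, although the proof given there goes
through \cite{mar}. We carry out the count directly.

\subsubsection{Wulff construction}
Replacing a lattice contour by a polygon through some of its points is a standard
step in the planar Wulff construction; see \cite{acc,blpr}. The square and the
Wulff curve are the test shapes of \cite{hn}, and the idea of following the Wulff
curve by short open paths comes from \cite{blpr}. The formula of Cauchy type in
Section~\ref{sec:cont} is classical in the geometry of normed planes \cite{thom}.

\subsection{Idea of proof}

\subsubsection{Lower bounds}
All three lower bounds come from modifying edges in a way that visibly preserves
$\cE$. The main case is the upper tail. In \cite[Section 5.1]{hn}, a comb of
closed edges is planted, and the giant component must then be constructed anew in
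the slit box. We instead cut the box along horizontal lines, but close an edge
only when it lies on an open circuit, as one does when extracting a spanning
forest. The clusters keep their vertex sets, and every surviving circuit is
trapped in a thin strip. For the lower tail, we open either the whole box or one
square circuit that already meets the giant component.

\subsubsection{Upper bound on the upper tail}
We join finitely many points of $\ccf$ near the Wulff curve by geodesics, and
extract a circuit that winds around the origin. The definition of $\cE$ forces
this circuit, and the part of $\ccf$ inside it, to lie in $\ccn$. Thus we need no
separate estimates on the geometry of $\ccn$.

\subsubsection{Upper bound on the lower tail}
Only circuits of length $O(n)$ matter, and there are $e^{O(n)}$ of them. Excess
density inside any one has probability at most $e^{-cn^2}$, so a union bound
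suffices. This replaces the coarse graining of
\cite[Proposition 3.3]{hn}. To bound the length of a circuit from below, we take
the convex hull of boundedly many of its points and thicken it slightly. The
result contains the whole circuit, so we never have to compare the areas enclosed
by two nearby curves.

\subsection{Notations}
We write $|S|$ for the cardinality of a finite set and for the area of a planar
region, $|x|_1$ for the $\ell^1$-norm, and $e_1,e_2$ for the coordinate vectors.
Constants may depend on $p$, $\kappa$ and all parameters that are fixed as
$n\to\infty$. Events hold \emph{with very high probability} ($\wvhp$) if their
complements have $\P$-probability at most $e^{-cn}$ for some $c>0$ and all large
$n$. By \eqref{eq:pp}, for large $n$ and every event $A$,
\begin{equation}\label{eq:cond}
 \P(A\cap\cE)\le\P(A\mid\cE)\le2\,\P(A\cap\cE),
\end{equation}
so we may work with the unconditioned measure throughout.

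\section{Properties of 2D supercritical percolation}\label{sec:perc}

We begin with the usual finite energy estimate.

\begin{lemma}\label{lem:fe}
Let $F$ be a finite set of edges and let $A,A'$ be events. If every configuration
in $A$ can be turned into one in $A'$ by changing only edges of $F$, then
$\P(A')\ge(1-p)^{|F|}\,\P(A)$.
\end{lemma}

\begin{proof}
Condition on the edges outside $F$. If some assignment of states to $F$ realizes
$A$, then some assignment realizes $A'$. Since $p>1/2$, each assignment has
probability at least $(1-p)^{|F|}$.
\end{proof}

\subsection{Density of clusters}

Fix $\e>0$. A vertex of $\ccf\cap[-(1-\e)n,(1-\e)n]^2$ is joined to the boundary
of $B(n)$ by an open path in $B(n)$ with at least $\e n$ vertices. Hence, as soon
as $\e n>(\log n)^5$,
\begin{equation}\label{eq:giant}
 \ccf\cap[-(1-\e)n,(1-\e)n]^2\subseteq\ccn\qquad\text{on }\cE .
\end{equation}

\begin{theorem}[Durrett and Schonmann \cite{ds}]\label{thm:ds}
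For every $\delta>0$, $\wvhp$, $|\ccf\cap B(n)|\ge(\theta-\delta)|B(n)|$.
\end{theorem}

\begin{lemma}\label{lem:lowdens}
Let $U\subset\R^2$ be nonempty, bounded and open, and let $\eta>0$. Then, $\wvhp$,
$|\ccf\cap nU|\ge(\theta|U|-\eta)n^2$. In particular, $\ccf$ meets $nU$ $\wvhp$.
\end{lemma}

\begin{proof}
Choose finitely many disjoint axis-parallel squares $S_j\subset U$ of total area
greater than $|U|-\eta/2$. Each $nS_j$ contains a lattice translate of a box
$B(m_j)$ with $(|S_j|+o(1))n^2$ vertices. Apply Theorem~\ref{thm:ds} to each of
these boxes with $\delta=\eta/(2|U|)$, and add.
\end{proof}

The opposite bound holds at volume order, simultaneously for all circuits of
linear length.

\begin{proposition}\label{prop:updens}
For $L,\eta>0$ there is $c>0$ such that, for large $n$, the following has
probability at least $1-e^{-cn^2}$: if $\cE$ occurs, then every circuit $\g$ in
$B(n)$ with $|\g|\le Ln$ satisfies
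\[
 |\ccn\cap\vol(\g)|\le\theta|\vol(\g)|+\eta n^2 .
\]
\end{proposition}

\begin{proof}
For $R\in\mathbb N$, call $x\in\Z^2$ \emph{long} if an open path in $x+B(R)$ joins
$x$ to the boundary of that box. The probability of this tends to $\theta$ as
$R\to\infty$. Fix $R$ for which it is at most $\theta+\eta/18$. For
$S\subseteq B(n)$, let $X_S$ be the number of long vertices in $S$. Since
$|S|\le9n^2$, we have $\E X_S\le\theta|S|+\eta n^2/2$.

The bounded differences inequality \cite{mcd} states that if a function $X$ of
$k$ independent variables changes by at most $b$ when one variable is changed,
then $\P(X\ge\E X+s)\le\exp(-2s^2/(kb^2))$ for $s>0$. For $n\ge R$ it applies to
$X_S$ with $k\le2|B(n+R)|\le50n^2$ and $b=|B(R)|$. Therefore
\[
 \P\big(X_S\ge\theta|S|+\eta n^2\big)\le\exp\Big(-\frac{\eta^2n^2}{100\,|B(R)|^2}\Big).
\]
There are at most $|B(n)|\,4^{Ln+1}=e^{O(n)}$ circuits of length at most $Ln$ in
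$B(n)$, so we may sum this bound over the sets $S=\vol(\g)$. Finally, once
$\kappa(2n)^2>|B(R)|$, every vertex of $\ccn$ is long, and so
$|\ccn\cap S|\le X_S$.
\end{proof}

\subsection{Chemical distance}\label{sec:chem}

Let $D(x,y)\in[0,\infty]$ be the length of a shortest open path from $x$ to $y$.

\begin{theorem}[Garet and Marchand {\cite[Theorem 3.2]{gm2}, \cite[Theorem 1.2]{gm}}]
\label{thm:gm}
There is a norm $\mu$ on $\R^2$ such that, almost surely on $\{o\in\ccf\}$ and for
every $x\in\Z^2$, we have $D(o,kx)/k\to\mu(x)$ as $k\to\infty$ along the integers
with $kx\in\ccf$. Moreover, for every $\delta>0$,
\[
 \limsup_{|x|_1\to\infty}\frac1{|x|_1}\log
 \P\big(D(o,x)<\infty,\ |D(o,x)-\mu(x)|\ge\delta\mu(x)\big)<0 .
\]
\end{theorem}

The norm $\mu$ is invariant under the symmetries of $\Z^2$ that fix $o$. Since
$D(o,x)\ge|x|_1$, it satisfies $|x|_1\le\mu(x)\le\mu(e_1)|x|_1$.

\begin{lemma}\label{lem:dist}
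For every $\eta>0$, $\wvhp$, all $x,y\in B(n)$ satisfy
\begin{align}
 D(x,y)&\ge\mu(y-x)-\eta n,\label{eq:Dlow}\\
 D(x,y)&\le\mu(y-x)+\eta n\qquad\text{if $x,y\in\ccf$ and $\mu(y-x)\ge\eta n$.}
 \label{eq:Dup}
\end{align}
\end{lemma}

\begin{proof}
If a pair violates either inequality, then $D(x,y)<\infty$ and
$\eta n\le\mu(y-x)\le4\mu(e_1)n$. Apply Theorem~\ref{thm:gm} with
$\delta=\eta/(4\mu(e_1))$ and sum over the $O(n^4)$ pairs.
\end{proof}

\begin{lemma}\label{lem:axis}
We have $\mu(e_1)>1$.
\end{lemma}

\begin{proof}
Choose $s\in(0,1)$ with $p(1+3s)<1$, and then $\delta>0$ with
$q:=p(1+3s)s^{-\delta}<1$. Suppose that $D(o,ke_1)\le(1+\delta)k$. A geodesic to
$ke_1$ has at least $k$ steps equal to $e_1$. Its first $k$ steps therefore form
an open self-avoiding path with at most $\delta k$ steps different from $e_1$. The
number of such paths is at most
$\sum_{j\le\delta k}\binom kj3^j\le s^{-\delta k}(1+3s)^k$, and each is open with
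probability $p^k$. Thus $\P(D(o,ke_1)\le(1+\delta)k)\le q^k$, and the
Borel--Cantelli lemma gives $\mu(e_1)\ge1+\delta$.
\end{proof}

\section{Isoperimetric inequality}\label{sec:iso}

\subsection{Isoperimetry in $\R^2$}\label{sec:cont}

The \emph{Wulff shape} is the unit ball of the norm dual to $\mu$,
\[
 W:=\{w\in\R^2:\ w\cdot x\le\mu(x)\text{ for all }x\in\R^2\}.
\]
It is compact and convex, has the lattice symmetries, and satisfies
$\max_{w\in W}w\cdot x=\mu(x)$. Wulff's theorem \cite{bus,tay} says that, for a
norm invariant under rotation by $\pi/2$, the infimum \eqref{eq:xi} is attained by
the boundary of $W/\sqrt{|W|}$.

At almost every $w\in\partial W$, the unit tangent $\tau$ and outer unit normal
$\nu$ satisfy $\mu(\tau)=\mu(\nu)=w\cdot\nu$. The divergence theorem gives
$\len_\mu(\partial W)=2|W|$, and so $\xi=2\sqrt{|W|}$. Now $W$ contains $[-1,1]^2$
because $\mu\ge|\cdot|_1$. It also contains a point with first coordinate
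$\mu(e_1)$, which exceeds $1$ by Lemma~\ref{lem:axis}. By convexity $|W|>4$. This
proves the first assertion of Theorem~\ref{thm:main}, that $\xi>4$.

Let $Q$ be the dilate of $W$ of area $2$. Then
\begin{equation}\label{eq:Q}
 \len_\mu(\partial Q)=\sqrt2\,\xi\qquad\text{and}\qquad Q\subseteq[-1,1]^2 .
\end{equation}
The inclusion is seen as in \cite[Lemma 5.1]{blpr}. If $(a,b)\in Q$, then symmetry
and convexity put $\pm ae_1$ and $\pm ae_2$ in $Q$. Hence $2a^2\le|Q|=2$, and
likewise for $b$.

The next lemma applies to any closed polygon, whether or not it is simple.

\begin{lemma}\label{lem:hull}
Let $H$ be the convex hull of points $x_0,x_1,\dots,x_M=x_0$ in $\R^2$, and let
$K:=H+[-r,r]^2$ with $r>0$. Then
\[
 \xi\sqrt{|K|}\le\sum_{i=1}^M\mu(x_i-x_{i-1})+8r\mu(e_1).
\]
\end{lemma}

\begin{proof}
For a compact set $S$ and $u\in\R^2$, define the width
$b_S(u):=\max_{x\in S}u\cdot x-\min_{x\in S}u\cdot x$. The total variation of
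$x\mapsto u\cdot x$ along a closed curve $\lambda$ is at least $2b_\lambda(u)$.
Equality holds if $\lambda$ bounds a convex body, since the function then rises
once and falls once.

Apply the equality to $\partial W$, and let $\tau(s)$ be its unit tangent as a
function of Euclidean arc length. Since $b_W=2\mu$, we get
\[
 \mu(x)=\frac14\int|x\cdot\tau(s)|\,ds\qquad(x\in\R^2).
\]
Summing this identity over the sides of a closed polygon $\lambda$ gives
$\len_\mu(\lambda)\ge\frac12\int b_\lambda(\tau(s))\,ds$, again with equality for a
convex polygon. The polygon through $x_0,\dots,x_M$ has the same widths as $H$,
and $b_K=b_H+b_{[-r,r]^2}$. Consequently
\[
 \len_\mu(\partial K)=\frac12\int b_H(\tau(s))\,ds+\len_\mu\big(\partial[-r,r]^2\big)
 \le\sum_{i=1}^M\mu(x_i-x_{i-1})+8r\mu(e_1).
\]
The left side is at least $\xi\sqrt{|K|}$, by \eqref{eq:xi} and scaling.
\end{proof}

\subsection{Isoperimetry in $\Z^2$}

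Suppose that a circuit $\g$ meets $a$ columns and $b$ rows of $\Z^2$. Then
$|\vol(\g)|\le ab$. The circuit crosses each gap between two of these columns, or
two of these rows, at least twice, so $|\g|\ge2(a+b)-4$. As $a,b\ge2$, also
$|\g|\ge2\max\{a,b\}$. It follows that
\begin{equation}\label{eq:lattice}
 |\g|\ge4\sqrt{|\vol(\g)|}-4,\qquad
 |\g|\ge2\sqrt{|\vol(\g)|},\qquad
 |\g|\ge\frac{2|\vol(\g)|}{b}.
\end{equation}
For open circuits, the constant $4$ improves to $\xi$.

\begin{proposition}\label{prop:iso}
For $L,\eta>0$, $\wvhp$, every open circuit $\g$ in $B(n)$ with $|\g|\le Ln$
satisfies
\[
 |\g|\ge\xi\sqrt{|\vol(\g)|}-\eta n .
\]
\end{proposition}

\begin{proof}
Fix an integer $M$ with $(1+8\mu(e_1)L)/M<\eta$. Assume \eqref{eq:Dlow} with
$M^{-2}$ in place of $\eta$; this holds $\wvhp$. Choose vertices
$x_0,\dots,x_M=x_0$ that cut $\g$ into $M$ consecutive arcs, possibly trivial, of
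length at most $Ln/M+1$. The arcs are open, so
\[
 \sum_{i=1}^M\mu(x_i-x_{i-1})\le\sum_{i=1}^MD(x_{i-1},x_i)+\frac nM\le|\g|+\frac nM .
\]
Let $H$ and $K$ be as in Lemma~\ref{lem:hull}, with $r:=Ln/M+2$. The convex set
$H+[-(r-1),r-1]^2$ contains $\g$, and hence $\vol(\g)$. So $K$ contains the unit
squares centered at the points of $\vol(\g)$, and $|K|\ge|\vol(\g)|$. By
Lemma~\ref{lem:hull}, for large $n$,
\[
 \xi\sqrt{|\vol(\g)|}\le|\g|+\frac nM+8\mu(e_1)\Big(\frac{Ln}M+2\Big)\le|\g|+\eta n .
 \qedhere
\]
\end{proof}

\section{Upper tail large deviations}\label{sec:up}

\subsection{Lower bound on the upper tail}

The lower bound in part (4) holds in the following explicit form.

\begin{proposition}\label{prop:cut}
For all $t>0$ and $n\ge t/2$,
\[
 \P(n\Phi_n\ge t\mid\cE)\ge(1-p)^{(2t+1)(2n+1)} .
\]
\end{proposition}

\begin{proof}
Put $h:=\lfloor2n/t\rfloor$, so that $h\ge n/t$. Let $F$ be the set of vertical
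edges $\{(i,j),(i,j+1)\}$ of $B(n)$ with $j\in h\Z$. Then
$|F|\le(2n/h+1)(2n+1)\le(2t+1)(2n+1)$.

Start from a configuration in $\cE$ and examine the edges of $F$ one at a time.
Close the current edge if, at that moment, it lies on an open circuit in $B(n)$.
The endpoints of such an edge remain joined by the rest of the circuit. Hence no
step changes the partition of $B(n)$ into clusters, and the final configuration is
still in $\cE$.

Closing edges creates no circuits, so in the final configuration no open circuit
$\g$ in $B(n)$ uses an edge of $F$. Every such $\g$ therefore meets at most $h$
rows, and the last inequality in \eqref{eq:lattice} gives
\[
 \frac{n|\g|}{|\ccn\cap\vol(\g)|}\ge\frac{n|\g|}{|\vol(\g)|}\ge\frac{2n}h\ge t .
\]
Apply Lemma~\ref{lem:fe} with $A=\cE$ and $A'=\cE\cap\{n\Phi_n\ge t\}$.
\end{proof}

\subsection{Upper bound on the upper tail}

Recall the shape $Q$ from \eqref{eq:Q}.

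\begin{proposition}\label{prop:wulff}
For every $\e\in(0,1/3)$, $\wvhp$, there is an open circuit $\g$ in $\ccf$ with
\[
 |\g|\le(\sqrt2\,\xi+\e)n\qquad\text{and}\qquad
 \Z^2\cap(1-3\e)nQ\subseteq\vol(\g)\subseteq(1-\e)nQ .
\]
\end{proposition}

\begin{proof}
Put $\ell:=\sqrt2\,\xi$ and $A:=(1-\e)Q\setminus(1-3\e)Q$. The curve
$\lambda:=(1-2\e)\partial Q$ has $\mu$-length at most $\ell$ and lies in the
interior of $A$. Choose $\rho>0$ such that $A$ contains every closed $\ell^1$-ball
of radius $\rho$ centered on $\lambda$. Fix $M\ge2$ with $\ell/M\le\rho/2$, and let
$y_0,\dots,y_M=y_0$ divide $\lambda$ into $M$ arcs of equal $\mu$-length. Set
\[
 \eta:=\min\Big\{\frac\rho8,\ \frac\e{3M},\ \frac13\min_i\mu(y_i-y_{i-1})\Big\}>0 .
\]

By Lemma~\ref{lem:lowdens}, $\wvhp$ there are points $x_0,\dots,x_M=x_0$ of $\ccf$
with $\mu(x_i-ny_i)<\eta n$. They lie in $nA\subseteq[-n,n]^2$, and
$\eta n\le\mu(x_i-x_{i-1})\le(\ell/M+2\eta)n$. By \eqref{eq:Dup}, $\wvhp$ each
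$x_{i-1}$ is joined to $x_i$ by an open path $\pi_i$ of length at most
$(\ell/M+3\eta)n$. These paths form a closed walk $\pi$ in $\ccf$ of length at most
$(\ell+\e)n$.

Since $|\cdot|_1\le\mu$ and $\ell/M+4\eta\le\rho$, both $\pi_i$ and the $i$th arc
of $n\lambda$ lie in the $\ell^1$-ball of radius $\rho n$ about $ny_{i-1}$. This
ball is convex and contained in $nA$. Parametrize $\pi_i$ and the $i$th arc by the
same time interval. Linear interpolation is then a homotopy from $\pi$ to
$n\lambda$ within $nA$, so $\pi$ has nonzero winding number about $o$.

Among closed walks that use only edges of $\pi$ and have nonzero winding number
about $o$, let $\g$ be a shortest one. It is a circuit. Otherwise it would split
at a repeated vertex into two shorter closed walks, one of which has nonzero
winding number. Also $|\g|\le(\ell+\e)n$. The connected set $(1-3\e)nQ$ contains
$o$ and avoids $\g$, so it lies inside $\g$. The convex set $(1-\e)nQ$ contains
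$\g$, so it contains $\vol(\g)$.
\end{proof}

\begin{proof}[Proof of the upper bound in part \textup{(4)}]
Given $t>\xi/(\sqrt2\theta)$, choose $\e\in(0,1/3)$ so small that
$\sqrt2\,\xi+\e<t\,(2\theta(1-3\e)^2-\e)$. Let $\g$ be the circuit of
Proposition~\ref{prop:wulff}. For large $n$,
\[
 |\vol(\g)|\le\big(2(1-\e)^2+o(1)\big)n^2\le\tfrac12|B(n)| .
\]
Lemma~\ref{lem:lowdens}, applied to the interior of $(1-3\e)Q$, shows that $\wvhp$
\[
 |\ccf\cap\vol(\g)|\ge\big(2\theta(1-3\e)^2-\e\big)n^2 .
\]
On $\cE$, \eqref{eq:giant} and \eqref{eq:Q} give
$\ccf\cap\vol(\g)\subseteq\ccn$. In particular $\g$ lies in $\ccn$, and it
witnesses $n\Phi_n<t$. We conclude by \eqref{eq:cond}.
\end{proof}

\section{Lower tail large deviations}\label{sec:low}

\subsection{Lower bound on the lower tail}

Put $m:=\lfloor n/\sqrt2\rfloor-1$, and let $\g_m$ be the circuit along the
boundary of $B(m)$. Then $\vol(\g_m)=B(m)$ and $|\g_m|=8m$, so that
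\begin{equation}\label{eq:square}
 |\vol(\g_m)|\le2n^2\le\tfrac12|B(n)|,\qquad
 \lim_{n\to\infty}\frac{n|\g_m|}{|B(m)|}=2\sqrt2 .
\end{equation}

\begin{proof}[Proof of the lower bound in part \textup{(2)}]
With probability at least $p^{2|B(n)|}$, all edges of $B(n)$ are open. Then $\cE$
holds with $\ccn=B(n)$. For $t>2\sqrt2$ and large $n$, \eqref{eq:square} gives
$n\Phi_n\le t$.
\end{proof}

\begin{proof}[Proof of the lower bound in part \textup{(3)}]
Given $t>2\sqrt2/\theta$, choose $\delta\in(0,\theta)$ with
$2\sqrt2/(\theta-\delta)<t$. By \eqref{eq:pp} and Theorem~\ref{thm:ds}, the event
\[
 A:=\cE\cap\{|\ccf\cap B(m)|\ge(\theta-\delta)|B(m)|\}
\]
has probability at least $1/2$ for large $n$. On $A$, the infinite cluster meets
$B(m)$ and hence $\g_m$. Also $\ccf\cap B(m)\subseteq\ccn$ by \eqref{eq:giant}, so
$\ccn$ meets $\g_m$.

Now open all edges of $\g_m$. This merges with $\ccn$ the clusters of $B(n)$ that
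meet $\g_m$, and leaves the others unchanged. So $\cE$ still holds. The new giant
component contains $\g_m$ and at least $(\theta-\delta)|B(m)|$ vertices of $B(m)$,
and \eqref{eq:square} gives $n\Phi_n\le t$ for large $n$. By Lemma~\ref{lem:fe},
$\P(n\Phi_n\le t\mid\cE)\ge\frac12(1-p)^{8m}$.
\end{proof}

\subsection{Upper bound on the lower tail}

All three regimes follow from one deterministic statement.

\begin{lemma}\label{lem:det}
Let $\alpha,\beta,t>0$ with $t<\alpha/(\sqrt2\beta)$. There is $\eta>0$ such that
the following holds for large $n$. If $\cE$ occurs and every open circuit $\g$ in
$B(n)$ with $|\g|\le5tn$ satisfies
\begin{align}
 |\g|&\ge\alpha\sqrt{|\vol(\g)|}-\eta n,\label{eq:a}\\
 |\ccn\cap\vol(\g)|&\le\beta|\vol(\g)|+\eta n^2,\label{eq:b}
\end{align}
then $n\Phi_n>t$.
\end{lemma}

\begin{proof}
Suppose that $n\Phi_n\le t$. Let $\g$ attain the infimum defining $\Phi_n$, and
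write $|\vol(\g)|=v^2n^2$ with $v>0$. The volume constraint gives
$v\le\sqrt2+1/n$ and $v^2\le5$. By the second inequality in \eqref{eq:lattice},
\[
 2v\le\frac{|\g|}n\le t\,\frac{|\ccn\cap\vol(\g)|}{n^2}\le tv^2 .
\]
Thus $v\ge2/t$ and $|\g|\le5tn$. Inserting \eqref{eq:a} and \eqref{eq:b} into the
middle inequality yields $\alpha v-\eta\le t(\beta v^2+\eta)$. Dividing by $v$, we
obtain
\[
 \alpha\le t\beta\Big(\sqrt2+\frac1n\Big)+\frac{t(1+t)}2\,\eta .
\]
Since $\alpha>\sqrt2\,t\beta$, this is false for small $\eta$ and large $n$.
\end{proof}

\begin{proof}[Proof of part \textup{(1)} and of the upper bounds in parts
\textup{(2)} and \textup{(3)}]
As $\Phi_n>0$, we may assume $t>0$. For any fixed $\eta>0$ and large $n$,
inequality \eqref{eq:a} always holds with $\alpha=4$, by \eqref{eq:lattice}.
Inequality \eqref{eq:b} always holds with $\beta=1$. We apply Lemma~\ref{lem:det}
three times.

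If $t<2\sqrt2$, take $(\alpha,\beta)=(4,1)$. The hypotheses never fail on $\cE$,
which proves part (1).

If $t<2\sqrt2/\theta$, take $(\alpha,\beta)=(4,\theta)$. Only \eqref{eq:b} can
fail. By Proposition~\ref{prop:updens} with $L=5t$, we get
$\P(\cE\cap\{n\Phi_n\le t\})\le e^{-cn^2}$.

If $t<\xi/(\sqrt2\theta)$, take $(\alpha,\beta)=(\xi,\theta)$. By
Propositions~\ref{prop:iso} and~\ref{prop:updens} with $L=5t$, we get
$\P(\cE\cap\{n\Phi_n\le t\})\le e^{-cn}+e^{-cn^2}$.

In view of \eqref{eq:cond}, the proof of Theorem~\ref{thm:main} is complete.
\end{proof}

\end{document}
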